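\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\disk}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\Pd}{\mathcal P_d}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lineclear}{\rule{0pt}{0pt}\nopagebreak\par\nopagebreak\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Efficiency of Newton's Method]{A Short Proof of the Global Efficiency of Newton's Method for Complex Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schleicher proved that Newton's method, started on an explicit set of $3.33\,d\log^2d\,(1+o(1))$ points, finds all roots of every normalized complex polynomial of degree $d$, and he bounded the total number of iterations needed to reach precision $\eps$. We give a short proof of this theorem. Apart from the simple connectivity of immediate basins, it uses only textbook function theory, mainly the Schwarz lemma and Koebe's theorems.

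The proof also gives better bounds: $O(d^3\log^3d+d^2\log^2d\,|\log\eps|)$ iterations in the worst case, including multiple roots, and $O(d^2\log^3d+d\log|\log\eps|)$ iterations if the roots are polynomially separated, or in expectation if they are random.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method for a polynomial $p$ is the iteration of the rational map $N_p(z)=z-p(z)/p'(z)$. Its fast convergence near a simple root is elementary. To find \emph{all} roots with it, one has to answer two global questions: where the iteration should start, and how long it takes to arrive. Hubbard, Schleicher, and Sutherland \cite{HSS} answered the first with a set of starting points that depends only on the degree. Schleicher \cite{Sch3} answered the second for a set three times as large. We give a short proof of his theorem, including the construction of the starting points, in the following stronger form.

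\begin{theorem}[Newton efficiency]
\label{Thm:Main}\lineclear
For $d\ge2$, let $\Pd$ be the set of complex polynomials of degree $d$ with all roots in the unit disk $\disk$. There is an explicit set $\Sd\subset\C$ of at most $3.33\,d\log^2d\,(1+o(1))$ points such that
\begin{itemize}
\item for every $p(z)=c\prod_{j=1}^d(z-\alpha_j)\in\Pd$ there are distinct points $z^{(1)},\dots,z^{(d)}\in\Sd$ with $N_p^{\circ n}(z^{(j)})\to\alpha_j$ as $n\to\infty$.
\end{itemize}
For $0<\eps\le1/10$, let $n_j\ge 0$ be least such that $|N_p^{\circ n}(z^{(j)})-\alpha_j|<\eps$ for all $n\ge n_j$. The following estimates hold with absolute constants.
\begin{itemize}
\item \textbf{Worst-case complexity:} for every $p\in\Pd$,
\begin{equation}
\sum_jn_j\in O\left(d^3\log^3d+d^2\log^2d\,|\log\eps|\right).
\label{Eq:Worst}
\end{equation}
\item \textbf{Average complexity:} if the roots are simple and have mutual distance at least $d^{-k}$ with $k\in\N$, then
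\begin{equation}
\sum_jn_j\in O\left((k+1)\,d^2\log^3d+d\log|\log\eps|\right).
\label{Eq:Separated}
\end{equation}
The expected value of $\sum_jn_j$ is $O(d^2\log^3d+d\log|\log\eps|)$ if the roots are independent and uniformly distributed in $\disk$. It is $O(d^3\log^2d+d\log|\log\eps|)$ if $p$ is monic and its coefficients are distributed according to Lebesgue measure, subject to $p\in\Pd$.
\end{itemize}
\end{theorem}

The bounds in \cite[Theorem~1]{Sch3} are $O(d^4\log^2d+d^3\log^2d\,|\log\eps|)$ in the worst case, $O(d^3\log^2d\,(\log d+k)+d\log|\log\eps|)$ for separated roots, and $O(d^3\log^3d+d\log|\log\eps|)$ in expectation. Since $\log d\le d$, all of them follow from Theorem~\ref{Thm:Main}. The distribution of the coefficients is left unspecified in \cite{Sch3}; we treat a large class of distributions in Section~\ref{Sec:Separated}. For $\eps>1/10$ one uses the bounds for $\eps=1/10$.

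\medskip\noindent
\emph{Earlier work.}
Lower bounds for the size of the basins of the roots go back to Friedman \cite{F}, Manning \cite{Ma}, and Sutherland \cite{Su}. The bounds on the number of iterations in \cite{Sch1,Sch2} preceded those of \cite{Sch3}. Bilarev, Aspenberg, and Schleicher \cite{BAS} later refined the method of \cite{Sch3} and obtained $O(d^2\log^4d+d\log|\log\eps|)$ for random roots, with high probability. We know of no other proof of Schleicher's theorem.

We keep the strategy of \cite{Sch3}: find orbits whose steps have hyperbolic length $O(\log d)$, show that each step occupies some area, and let all roots compete for the available area. The model of an immediate basin by a Blaschke product, and the appearance of $\log d$, come from \cite{HSS}. The use of root clusters for a stopping criterion comes from \cite{Sch1}. What is new is how this strategy is carried out. We need no channels, moduli, or extremal length, no theory of $R$-central orbits, no Euclidean geometry of hyperbolic geodesics, and no decomposition into dyadic scales. No result of these papers is assumed.

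\medskip\noindent
\emph{Notation.}
We fix $p\in\Pd$ and write $N=N_p$. Until the last proof of the paper, all roots of $p$ are assumed to be simple. The \emph{immediate basin} $U_j$ is the connected component containing $\alpha_j$ of the open set of points whose orbits converge to $\alpha_j$. When only one root is under discussion, we write $\alpha$ and $U$. Our one input from the theory of Newton maps is Przytycki's theorem that \emph{every immediate basin is simply connected} \cite{Pr} (see also \cite{MS}).

The hyperbolic metric of $U$ with curvature $-1$ has density $\rho_U$ and distance $d_U$; we set $d_U(z,a)=\infty$ for $a\notin U$. If $\psi\colon\disk\to U$ is a Riemann map, then $\rho_U(\psi(0))=2/|\psi'(0)|$ and $d_U(\psi(0),\psi(u))=\log\frac{1+|u|}{1-|u|}$. By the Schwarz lemma, $N\colon U\to U$ does not increase $d_U$. We write $D_r(a)$ for the open Euclidean disk of radius $r$ around $a$, and $\log$ is the natural logarithm.

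\medskip\noindent
\emph{Outline of the proof and plan of the paper.}
The main idea is to measure area with the weight $\sum_i|\zeta-\alpha_i|^{-2}$. The weighted area of a region is then the sum of the Dirichlet integrals of the functions $\log(\zeta-\alpha_i)$. One Newton step changes these functions by amounts whose squared moduli add up to at least $1/(4d)$. By the Cauchy--Schwarz inequality, a step of hyperbolic length $O(\log d)$ therefore needs weighted area of order $1/(d\log d)$. The total weighted area at distance at least $\eta$ from the roots is only $O(d\log(d/\eta))$, and each point is used $O(\log d)$ times. This leaves room for $O(d^2\log^2d\,\log(d/\eta))$ steps.

Section~\ref{Sec:Tame} collects three estimates on orbits. In Section~\ref{Sec:Start} we show that a piece of a triangular lattice serves as $\Sd$. Sections~\ref{Sec:Step} and~\ref{Sec:Count} contain the area argument. It remains to choose $\eta$; this is done for separated roots in Section~\ref{Sec:Separated} and for arbitrary roots in Section~\ref{Sec:Worst}.

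\section{Immediate Basins and Tame Orbits}
\label{Sec:Tame}

In this section we show that an orbit with short hyperbolic steps cannot jump far, and that it approaches its root at a definite hyperbolic speed.

Let $\psi\colon\disk\to\C$ be univalent and $c=|\psi'(0)|/4$. Koebe's theorems \cite[Chapter~1]{Po} state that $\psi(\disk)\supset D_c(\psi(0))$ and that $|\psi(u)-\psi(0)|$ lies between $4c|u|/(1+|u|)^2$ and $4c|u|/(1-|u|)^2$. For a Riemann map $\psi\colon\disk\to U$ with $\psi(0)=z$, they take the form
\begin{equation}
c\left(1-e^{-2d_U(z,\zeta)}\right)\le|\zeta-z|\le c\left(e^{2d_U(z,\zeta)}-1\right)\qquad\text{for all }\zeta\in\C.
\label{Eq:Koebe}
\end{equation}

\begin{lemma}[Distortion of distances]
\label{Lem:Distortion}\lineclear
Let $z,\zeta\in U$ and $t=d_U(z,\zeta)$. If $a\in\C$ satisfies $d_U(z,a)\ge t/2$, in particular if $a\notin U$, then $|\zeta-a|\le3e^{2t}|z-a|$.
\end{lemma}
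\begin{proof}
By \eqref{Eq:Koebe}, we have $|z-a|\ge c(1-e^{-t})$ and hence
\[
|\zeta-z|\le c(e^{2t}-1)=(e^{2t}+e^t)\,c(1-e^{-t})\le2e^{2t}|z-a|.\qedhere
\]
\end{proof}

\begin{definition}[Tame orbits]
\lineclear
Set $\tau:=12+\log d$ and $K:=3e^{4\tau}$, so that $\tau$ and $\log K$ are $O(\log d)$. An orbit $z_n=N^{\circ n}(z_0)$ in $U$ is \emph{tame} if $|z_0|\le K$ and $d_U(z_0,z_1)\le\tau$.
\end{definition}

Along a tame orbit, $d_U(z_n,z_{n+1})\le\tau$ for all $n$. Moreover, $d_U(z_n,z_{n+1})\le2d_U(z_n,\alpha)$ because $N$ fixes $\alpha$. The other roots lie outside of $U$, so Lemma~\ref{Lem:Distortion} applies to every root and gives
\begin{equation}
|z_{n+1}-\alpha_i|\le K|z_n-\alpha_i|\qquad\text{for all $n$ and $i$.}
\label{Eq:Jump}
\end{equation}

\begin{lemma}[Annuli without roots]
\label{Lem:Annulus}\lineclear
Let $a$ be a root and $0\le r<r'\le\infty$. Suppose that the annulus $r<|z-a|<r'$ contains no root.

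\noindent
(1) If $r<|z-a|<r'/(2d)$, then $|N(z)-a|<|z-a|$.

\noindent
(2) If $r'>2dKr$, then no tame orbit leaves the disk $|z-a|\le Kr$ once it is in it.
\end{lemma}
\begin{proof}
(1) We have $N(z)-a=(z-a)(1-1/q)$ with $q=\sum_i(z-a)/(z-\alpha_i)$. The root $a$ contributes $1$ to this sum. The other roots with $|\alpha_i-a|\le r$ contribute terms with positive real part. The remaining terms, at most $d-1$ in number, have modulus less than $1/(2d-1)$. Thus $\Re q>1/2$, which means that $|1-1/q|<1$.

(2) Use \eqref{Eq:Jump} if $|z_n-a|\le r$, and part (1) if $r<|z_n-a|\le Kr$.
\end{proof}

The case $r=2$, $r'=\infty$ shows that every tame orbit satisfies
\begin{equation}
|z_n-\alpha_i|\le2K\qquad\text{for all $n$ and $i$.}
\label{Eq:Bounded}
\end{equation}

Now let $\phi\colon\disk\to U$ be a Riemann map with $\phi(0)=\alpha$, and set $f:=\phi^{-1}\circ N\circ\phi$. The rational map $N$ has degree $d$, and $U$ is a component of $N^{-1}(U)$. So $f$ is a proper self-map of $\disk$ of degree at most $d$, that is, a finite Blaschke product. Since $\alpha$ is a simple root, $f(0)=f'(0)=0$. We call $d_U(z,\alpha)$ the \emph{height} of a point $z\in U$.

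\begin{lemma}[Loss of height]
\label{Lem:Height}\lineclear
Let $(z_n)$ be an orbit in $U$ with heights $s_n$.

\noindent
(1) If $s_n\ge1$, then $s_{n+1}\le s_n-1/2$.

\noindent
(2) If $s_m<3\tau$, then $|z_n-\alpha|<\eps$ for all $n\ge m+O(\log d+\log|\log\eps|)$.
\end{lemma}
\begin{proof}
Write $z_n=\phi(w)$. By the Schwarz lemma $|f(w)|\le|w|^2$, so
\[
s_{n+1}\le\log\frac{1+|w|^2}{1-|w|^2}=\log\cosh s_n .
\]
This implies (1), and also $s_{n+1}/2\le(s_n/2)^2$. If $s_m<3\tau$, then the height is at most $1$ after $\lceil6\tau\rceil$ steps, and at most $2\cdot2^{-2^l}$ after $l$ further steps. Since $U$ omits a root in $D_2(\alpha)$, we have $c\le2$ when we apply \eqref{Eq:Koebe} to $\phi$. Hence $|z_n-\alpha|\le2(e^{2s_n}-1)\le13s_n$ for $s_n\le1$, and any $l>\log_2\log_2(26/\eps)$ suffices.
\end{proof}

\section{A Lattice of Starting Points}
\label{Sec:Start}

Our next goal is a tame orbit in each immediate basin. We first find a point at which the basin is thick, and then a lattice point nearby.

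\begin{definition}[Lattice of starting points]
\lineclear
With $h:=1.48/\log(2d)$, set
\[
\Sd:=\left\{z\in h(\Z+e^{\pi i/3}\Z)\colon\ d-h\le|z|\le d+1+h\right\}.
\]
\end{definition}

\begin{lemma}[A thick point in every basin]
\label{Lem:Thick}\lineclear
There is a point $\zeta\in U$ with $d\le|\zeta|\le d+1$ for which $d_U(\zeta,N(\zeta))\le\log(2d)$ and $\rho_U(\zeta)\le\log(2d)$.
\end{lemma}
\begin{proof}
Let $X:=\{z\in U\colon d_U(z,N(z))\le\log(2d)\}$.

(1) \emph{The set $X$ is unbounded.} The function $F(w):=f(w)/w$ is a Blaschke product of some degree $m\in[1,d-1]$, with $F(0)=0$. For $0<t<1$, the Blaschke product $(F-t)/(1-tF)$ takes the value $-t$ at $0$, so the moduli of its $m$ zeros have product $t$. Let $w$ be a zero of least modulus $r$; then $r^{d-1}\le r^m\le t\le r$. The point $f(w)=tw$ lies on the same radius as $w$, and therefore
\[
d_\disk(w,f(w))=\log\frac{(1+r)(1-tr)}{(1-r)(1+tr)}\le\log\left(2\,\frac{1-r^d}{1-r}\right)\le\log(2d).
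\]
Letting $t\to1$, we obtain points $z=\phi(w)\in X$ that leave every compact subset of $U$. Suppose that they accumulate at a point $\beta\in\partial U\cap\C$. Lemma~\ref{Lem:Distortion} gives $|N(z)-\beta|\le12d^2|z-\beta|$, so $N(\beta)=\beta$. Then $\beta$ is a root. This is impossible, because each root is an interior point of its own immediate basin.

(2) \emph{The set $X$ meets the circle $|z|=d+1$.} As in \cite[Section~2]{Sch3}, if $z\in X$ and $z'$ lies on the hyperbolic geodesic segment from $z$ to $N(z)$, then $z'\in X$:
\[
d_U(z',N(z'))\le d_U(z',N(z))+d_U(z,z')=d_U(z,N(z)).
\]
The segments along the orbit of $z$ thus form a path in $X$ from $z$ into $\disk$. By (1), we may start this path outside of the circle.

(3) Let $z\in X$ with $|z|=d+1$. The set $\{1/(z-a)\colon a\in\disk\}$ is a disk, hence convex, so $p'(z)/p(z)=d/(z-a)$ for some $a\in\disk$ (compare \cite[Lemma~3]{HSS}). It follows that $|N(z)|=|(d-1)z+a|/d<d$. The geodesic segment from $z$ to $N(z)$ therefore has a subarc in $X$ that crosses the annulus $d\le|\zeta|\le d+1$. This subarc has Euclidean length at least $1$ and hyperbolic length at most $\log(2d)$, so $\rho_U\le\log(2d)$ at one of its points.
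\end{proof}

\begin{theorem}[The lattice finds tame orbits]
\label{Thm:Lattice}\lineclear
The set $\Sd$ has at most $3.33\,d\log^2d\,(1+o(1))$ points, and every immediate basin contains a point of $\Sd$ whose orbit is tame.
\end{theorem}
\begin{proof}
The lattice points are the centers of a tiling by hexagons of area $\sqrt3h^2/2$. Those with centers in $\Sd$ lie in the annulus $d-2h\le|z|\le d+1+2h$, which has area $2\pi d\,(1+o(1))$. The first claim follows because $4\pi/(\sqrt3\cdot1.48^2)<3.32$.

Take $\zeta$ from Lemma~\ref{Lem:Thick} and a Riemann map $\psi\colon\disk\to U$ with $\psi(0)=\zeta$, so that $|\psi'(0)|\ge2/\log(2d)$. Suppose that $\psi(D_{0.99}(0))$ misses $\Sd$; in particular, $\zeta$ is not a lattice point. Consider a closed lattice triangle of side length $h$ that contains $\zeta$; its vertices belong to $\Sd$. One of its three sides, say $[a,b]$, is seen from $\zeta$ under an angle of at least $2\pi/3$. By the law of cosines,
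\[
h^2\ge|\zeta-a|^2+|\zeta-b|^2+|\zeta-a|\,|\zeta-b|\ge3\,|\zeta-a|\,|\zeta-b|.
\]
The function $g(u):=(\psi(0.99u)-a)/(\psi(0.99u)-b)$ is holomorphic and univalent on $\disk$ and has no zero. So $|g'(0)/g(0)|\le4$ by Koebe's $1/4$-theorem. But
\[
\left|\frac{g'(0)}{g(0)}\right|=\frac{0.99\,|\psi'(0)|\,h}{|\zeta-a|\,|\zeta-b|}\ge0.99\cdot\frac2{\log(2d)}\cdot\frac3h=\frac{5.94}{1.48}>4 .
\]
This contradiction shows that there is a point $z_0\in\Sd\cap U$ with $d_U(z_0,\zeta)<\log199$. It satisfies $|z_0|\le K$ and
\[
d_U(z_0,N(z_0))\le2d_U(z_0,\zeta)+d_U(\zeta,N(\zeta))\le2\log199+\log(2d)<\tau.\qedhere
\]
\end{proof}

\begin{remark}
The two-point form of Koebe's theorem used here is the known comparison of the hyperbolic metric with Ferrand's metric; see \cite{HMM}. Our set $\Sd$ differs from the circular grid of \cite{Sch3}, and the radius $d$ is only a convenience. The same proof works with the annulus $100-99/d\le|z|\le100$ and the mesh $h=147/(d\log(2d))$, again with a constant below $3.33$.
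\end{remark}

From now on, $z^{(j)}\in\Sd\cap U_j$ denotes a point with tame orbit. These points are distinct because the immediate basins are disjoint.

\section{Weighted Area per Newton Step}
\label{Sec:Step}

This section contains the main estimate. With $dA$ denoting Lebesgue measure, define the \emph{weighted area} of a Borel set $E\subset\C$ as
\[
\mu(E):=\sum_{i=1}^d\int_E\frac{dA(\zeta)}{|\zeta-\alpha_i|^2}.
\]
For $z\in U$, let $B(z):=\{\zeta\in U\colon d_U(z,\zeta)<2\tau\}$.

\begin{proposition}[Weighted area of one step]
\label{Prop:Step}\lineclear
If $z\in U$ has height at least $2\tau$ and $d_U(z,N(z))\le\tau$, then $\mu(B(z))\ge\pi/(4d\tau)$.
\end{proposition}
\begin{proof}
Take a Riemann map $\psi\colon\disk\to U$ with $\psi(0)=z$. Then $\chi(u):=\psi(u\tanh\tau)$ maps $\disk$ conformally onto $B(z)$, and $N(z)=\chi(w)$ with
\[
|w|\le\frac{\tanh(\tau/2)}{\tanh\tau}=1-\frac1{1+\cosh\tau}\le1-e^{-\tau}.
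\]
Since $B(z)$ contains no root, there are holomorphic functions
\[
g_i(u):=\log\frac{\chi(u)-\alpha_i}{z-\alpha_i}=\sum_{m\ge1}c_{i,m}u^m
\]
on $\disk$. We use the classical pointwise bound for functions with finite Dirichlet integral: by the Cauchy--Schwarz inequality,
\[
|g_i(w)|^2\le\sum_{m\ge1}\frac{|w|^{2m}}m\cdot\sum_{m\ge1}m|c_{i,m}|^2
=\log\frac1{1-|w|^2}\cdot\frac1\pi\int_\disk|g_i'|^2\,dA .
\]
The logarithm is at most $\tau$, and the integral equals $\int_{B(z)}|\zeta-\alpha_i|^{-2}dA(\zeta)$. Summing over $i$, we obtain $\sum_i|g_i(w)|^2\le(\tau/\pi)\,\mu(B(z))$.

On the other hand, the definition of the Newton map says that
\[
\sum_i\left(1-e^{g_i(w)}\right)=\sum_i\frac{z-N(z)}{z-\alpha_i}=1 .
\]
Recall that $|1-e^x|\le2|x|$ for $|x|\le1$. If we had $\sum_i|g_i(w)|^2<1/(4d)$, then the left hand side would have modulus at most $2\sum_i|g_i(w)|<1$. Hence $\sum_i|g_i(w)|^2\ge1/(4d)$, and the claim follows.
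\end{proof}

\section{Weighted Area Along All Orbits}
\label{Sec:Count}

We now add up the weighted areas along all $d$ orbits at once. Call an orbit point $N^{\circ n}(z^{(j)})$ \emph{active} if $n<n_j$ and its height in $U_j$ is at least $3\tau$.

\begin{proposition}[Total number of iterations]
\label{Prop:Count}\lineclear
Let $\eta_1,\dots,\eta_d\in(0,1)$, and suppose that every active point $z$ satisfies $|z-\alpha_i|\ge\eta_i$ for all $i$. Then
\[
\sum_jn_j\in O\Big(d\log^2d\,\sum_i\log\frac d{\eta_i}+d\log|\log\eps|\Big).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:Height}~(2), all but $O(\log d+\log|\log\eps|)$ of the first $n_j$ points on the $j$-th orbit are active. So it suffices to bound the total number $A$ of active points.

Let $z$ be active and $\zeta\in B(z)$. Both points have height greater than $\tau$, and their hyperbolic distance is less than $2\tau$. Lemma~\ref{Lem:Distortion} therefore applies to every root, with $z$ and $\zeta$ in either order, and gives $K^{-1}\le|\zeta-\alpha_i|/|z-\alpha_i|\le K$. In view of \eqref{Eq:Bounded}, the disk $B(z)$ is contained in
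\[
\Omega:=\{\zeta\in\C\colon\eta_i/K\le|\zeta-\alpha_i|\le2K^2\text{ for all }i\}.
\]
Polar coordinates around each root show that $\mu(\Omega)\le2\pi\sum_i\log(2K^3/\eta_i)$.

Disks $B(z)$ from different orbits lie in different immediate basins, so they are disjoint. If the disks of two active points on the same orbit intersect, then the heights of these points differ by less than $4\tau$. By Lemma~\ref{Lem:Height}~(1), their indices differ by less than $8\tau$. Thus no point lies in more than $9\tau$ of the $A$ disks. Proposition~\ref{Prop:Step} now yields $A\cdot\pi/(4d\tau)\le9\tau\,\mu(\Omega)$, that is,
\[
A\le72\,d\tau^2\sum_i\log(2K^3/\eta_i).\qedhere
\]
\end{proof}

\section{Separated Roots and Random Polynomials}
\label{Sec:Separated}

It remains to keep the active points away from the roots. Our first way of doing so uses the distances $\delta_i:=\min_{j\ne i}|\alpha_i-\alpha_j|$.

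\begin{lemma}[Stopping criterion for separated roots]
\label{Lem:StopSeparated}\lineclear
Every active point $z$ satisfies $|z-\alpha_i|\ge\delta_i/(4d)$ for all $i$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Lem:Annulus}~(1) with $a=\alpha_i$, $r=0$, and $r'=\delta_i$. Together with the Schwarz lemma, it shows that $D_{\delta_i/(2d)}(\alpha_i)\subset U_i$. A point in the concentric disk of half this radius thus lies in $U_i$ and has height less than $\log3$, so it is not active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, average complexity]
By Proposition~\ref{Prop:Count} and Lemma~\ref{Lem:StopSeparated},
\begin{equation}
\sum_jn_j\in O\Big(d\log^2d\,\sum_i\log\frac{2d}{\delta_i}+d\log|\log\eps|\Big).
\label{Eq:Deltas}
\end{equation}
If all $\delta_i\ge d^{-k}$, this gives \eqref{Eq:Separated}. In both random models, the roots are almost surely simple, so \eqref{Eq:Deltas} applies.

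If the roots are independent and uniform in $\disk$, then $\delta_i<t$ with probability at most $dt^2$. Hence $\E(1/\delta_i)\le\int_0^\infty\min(1,d/x^2)\,dx=2\sqrt d$. By Jensen's inequality, $\E\log(2d/\delta_i)\in O(\log d)$, as required.

Now let $p=z^d+a_{d-1}z^{d-1}+\dots+a_0\in\Pd$ be random, and suppose that $(a_0,\dots,a_{d-1})\in\C^d$ has a density bounded by $M\ge1$. Set $\Delta:=\prod_{i\ne j}|\alpha_i-\alpha_j|$. Since $\Delta\le\prod_i(2^{d-2}\delta_i)$, we have
\[
\sum_i\log(2d/\delta_i)\le\log(1/\Delta)+O(d^2).
\]
The complex Jacobian of the map from roots to coefficients is the Vandermonde determinant, up to sign, so the real Jacobian is $\Delta$. Changing variables, we get $\E(1/\Delta)\le M\pi^d$. By Jensen's inequality and \eqref{Eq:Deltas},
\begin{equation}
\E\sum_jn_j\in O\left(d\log^2d\,(d^2+\log M)+d\log|\log\eps|\right).
\label{Eq:Density}
\end{equation}
Finally, $p\in\Pd$ whenever all $|a_i|<1/d$, and this polydisk has volume $(\pi/d^2)^d$. For normalized Lebesgue measure we may therefore take $M=d^{2d}$.
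\end{proof}

\begin{remark}
By \eqref{Eq:Density}, the bound $O(d^3\log^3d+d\log|\log\eps|)$ of \cite{Sch3} holds for every density of size $d^{O(d^2)}$. For example, let the $a_i$ be independent with a fixed density that is bounded, and bounded below near $0$, such as the complex Gaussian. After conditioning on $p\in\Pd$, the same polydisk gives $M=d^{O(d)}$.
\end{remark}

\section{Clustered and Multiple Roots}
\label{Sec:Worst}

When roots form clusters, an orbit can pass very close to a root other than its limit. The pigeonhole principle shows that it is then close to its limit as well, and stays so. The next lemma takes the place of the cluster argument in \cite[Lemma~5]{Sch1}.

\begin{lemma}[Stopping criterion for arbitrary distances]
\label{Lem:StopWorst}\lineclear
Let $\eta:=\eps(3dK)^{-d}$, and let $(z_n)$ be a tame orbit in $U$. If $|z_m-a|\le\eta$ for some root $a$, then $|z_n-\alpha|<\eps$ for all $n\ge m$.
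\end{lemma}
\begin{proof}
Set $r_l:=\eps(3dK)^{-l}$. There are only $d-1$ roots other than $a$, so one of the $d$ annuli $r_l<|z-a|<r_{l-1}$ with $1\le l\le d$ contains no root. We have $|z_m-a|\le r_d\le Kr_l$. By Lemma~\ref{Lem:Annulus}~(2), all $z_n$ with $n\ge m$ lie in the disk $|z-a|\le Kr_l$, and so does their limit $\alpha$. This disk has radius at most $Kr_1<\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, convergence and worst-case complexity]
First let all roots be simple. Theorem~\ref{Thm:Lattice} provides the points $z^{(j)}$. By Lemma~\ref{Lem:StopWorst}, active points have distance greater than $\eta$ from all roots. Since $\log(d/\eta)\in O(d\log d+|\log\eps|)$, Proposition~\ref{Prop:Count} with all $\eta_i=\eta$ gives \eqref{Eq:Worst}.

Now let $p\in\Pd$ be arbitrary. As in \cite{Sch3}, we approximate $p$ by polynomials $p_l\in\Pd$ with simple roots $\alpha_{j,l}\to\alpha_j$. Some care is needed, because the Newton maps do not converge uniformly near a multiple root. Since $\Sd$ is finite, we may pass to a subsequence along which the distinct starting points $z^{(1)},\dots,z^{(d)}$ for $p_l$ do not depend on $l$.

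Fix $j$, and let $(z_n)$ and $(z_{n,l})$ be the orbits of $z^{(j)}$ under $N_p$ and $N_{p_l}$. We show by induction on $n$ that $z_{n,l}\to z_n$ as $l\to\infty$. If this holds for some $n$, then $z_n\ne\infty$ by \eqref{Eq:Bounded}. If $z_n$ is not a root of $p$, then $p_l'/p_l\to p'/p$ uniformly near $z_n$, so $z_{n+1,l}\to z_{n+1}$ on the Riemann sphere. If $z_n=\alpha_i$, then $z_{n+1}=\alpha_i$, and \eqref{Eq:Jump} gives
\[
|z_{n+1,l}-\alpha_{i,l}|\le K|z_{n,l}-\alpha_{i,l}|\to0 .
\]
This completes the induction.

Given $\eps$, apply \eqref{Eq:Worst} to each $p_l$ with precision $\eps/2$. Only finitely many vectors of iteration numbers satisfy this bound, so one of them, say $(m_1,\dots,m_d)$, occurs for infinitely many $l$. In the limit, $|N_p^{\circ n}(z^{(j)})-\alpha_j|\le\eps/2$ for all $j$ and all $n\ge m_j$. Thus $n_j\le m_j$, and \eqref{Eq:Worst} holds for $p$. The starting points do not depend on $\eps$, so we also obtain $N_p^{\circ n}(z^{(j)})\to\alpha_j$.
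\end{proof}

\end{document}
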